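# A two-letter proof of Hsu's semiorthogonality theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hsu proved that in a categorical action of the shifted $q=0$ affine algebra, the products of lowering functors indexed by Young diagrams are fully faithful and semiorthogonal in lexicographic order. We give a short proof directly from the axioms. Up to an equivalence, the functor attached to a diagram is its boundary path, read as a word in the two letters $F_0$ and $\Psi^-$. One exact triangle then allows such words to be compared letter by letter.

## 1. Introduction

### Previous results

Kapranov [K] constructed exceptional collections on partial flag varieties, indexed by tuples of Young diagrams. Hsu observed that their members are products of lowering functors for his categorical action of the shifted $q=0$ affine algebra [H0]. His main theorem [H1, Theorems 1.1 and 4.1] says that these products are semiorthogonal, and have the same endomorphisms as the identity, in every *partial categorical action*.

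Hsu's proof first writes the right adjoint of $F_{\lambda_1}\cdots F_{\lambda_d}$ as an alternating product of raising functors and powers of $\Psi^-$ [H1, Lemma 4.3]. Two vanishing lemmas [H1, Lemmas 4.4 and 4.5] each move a lowering functor through this product. Its index changes at every step, and an inequality must be checked each time. Two further reductions then treat equal and unequal diagrams.

This is the only proof I know under these axioms. Later papers obtain related results under other hypotheses.

- Hsu [H2] gives a refinement for categorical actions of the positive part of the $0$-affine quantum group.
- Jiang and Zong [JZ] establish categorical Clifford relations for derived Grassmannians. They use them to give a new proof of semiorthogonal decompositions of the kind found by Toda [T2] and Jiang [Ji].
- Marian and Neguț [MN] obtain a decomposition for Quot schemes on curves from a categorical action of a shifted quantum loop group.

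I describe these three papers from their stated results and have not compared their proofs line by line.

### What is new

The theorem is Hsu's. The contribution here is a simpler proof, for all $n$ and all weights, based on two observations.

1. **Two functors suffice.** Every $F_s$ is a shifted conjugate of $F=F_0$ by a power of $\Psi=\Psi^-$. In a product the conjugations telescope. Young diagrams become words in $\Psi$ and $F$, and the lexicographic order becomes the dictionary order.
2. **Orthogonality can be built into a definition.** We define classes of objects $\mathcal W_m$ on which $\Psi$ is orthogonal to $F$ by definition. A single triangle shows that both letters preserve Hom spaces and send $\mathcal W_m$ to $\mathcal W_{m-1}$.

One lemma about single letters thus replaces the three lemmas and two reductions of [H1]. We never compute the adjoint of a product or move a functor through a product. The proof uses the adjoint of $F_0$ only, and commutators with only one raising functor at each weight. It needs no relations among the $F_s$ themselves, such as the square-zero or anticommutation relations of a Clifford algebra.

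As in [H1], the ultimate source of vanishing is that there is nothing above the highest weight. Encoding a diagram by its boundary path is classical. The recursion on $\mathcal W_m$ was suggested by the window categories of Donovan–Segal [DS] and Toda [T1, §4], which are related by Hecke functors and determinant twists. Those windows are defined by generating vector bundles, whereas ours are defined by orthogonality and need no geometry. No result from these papers is used below.

## 2. Setting and statement

A *weight* is a tuple $\underline k=(k_1,\dots,k_n)$ of nonnegative integers with sum $N$. The highest weight is $\eta=(0,\dots,0,N)$.

A partial categorical action [H1, Definition 3.2] is a triangulated 2-category $\mathcal K$ whose objects are triangulated categories $\mathcal K(\underline k)$. It comes with 1-morphisms $E_{i,r}$ and $F_{i,s}$, and invertible 1-morphisms $\Psi_i^\pm$, for $1\le i<n$. As usual, composition is exact in each variable, and $\mathcal K(\underline k)=0$ if some entry is negative.

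We recall the axioms that we need. Fix $i$, omit it from the notation, and record a weight by $(a,b)=(k_i,k_{i+1})$. Then $\Psi=\Psi_i^-$ preserves weights, and

$$E_r:(a,b)\to(a-1,b+1)\quad(-a-1\le r\le0),$$

$$F_s:(a,b)\to(a+1,b-1)\quad(0\le s\le b+1).$$

On the source weight $(a,b)$ the following hold.

- **(A1)** $F_0$ has right adjoint $\Psi E_{-a-2}\Psi^{-2}[-1]$.
- **(A2)** $\Psi E_r\cong E_{r+1}\Psi[1]$ and $\Psi F_s\cong F_{s-1}\Psi[-1]$, whenever both sides are defined.
- **(A3)** For $0\le j<b$ there is an exact triangle
$$E_{-a}F_j\longrightarrow F_jE_{-a}\longrightarrow \delta_{j0}\Psi\longrightarrow E_{-a}F_j[1].$$

Here $\delta_{j0}\Psi$ means $\Psi$ if $j=0$ and $0$ otherwise. In Hsu's definition, (A1) is condition (4b) with $s=0$, (A2) is part of condition (5), and (A3) is conditions (6b) and (6c) with $r=-a$.

Let $P(c,d)$ be the set of integer sequences $c\ge\lambda_1\ge\dots\ge\lambda_d\ge0$. Write $F_{i,\lambda}=F_{i,\lambda_1}\cdots F_{i,\lambda_d}$. Fix a weight $\underline k$ and put $d_i=k_1+\dots+k_i$. For a tuple $\boldsymbol\lambda=(\lambda(1),\dots,\lambda(n-1))$ with $\lambda(i)\in P(k_{i+1},d_i)$, set

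$$F_{\boldsymbol\lambda}=F_{1,\lambda(1)}\cdots F_{n-1,\lambda(n-1)}:\mathcal K(\eta)\to\mathcal K(\underline k).$$

Diagrams are ordered lexicographically: $\lambda<\mu$ if $\lambda_j<\mu_j$ at the first index where they differ. Tuples are ordered by the first diagram where they differ.

To treat 1-morphisms and objects together, let $\mathcal C(\underline l)$ denote either of the following families of triangulated categories:

- the categories of 1-morphisms $\mathcal K(\eta)\to\mathcal K(\underline l)$, on which $E_r,F_s,\Psi$ act by composition;
- the weight categories $\mathcal K(\underline l)$ themselves.

In both cases (A1)–(A3) hold for the resulting exact functors.

**Theorem (Hsu).** *For all $X,Y\in\mathcal C(\eta)$ we have, naturally in $X$ and $Y$,*

$$\operatorname{Hom}(F_{\boldsymbol\lambda}X,F_{\boldsymbol\mu}Y)\cong
\begin{cases}\operatorname{Hom}(X,Y)&\text{if }\boldsymbol\lambda=\boldsymbol\mu,\\ 0&\text{if }\boldsymbol\lambda<\boldsymbol\mu.\end{cases}$$

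The first choice of $\mathcal C$, with $X=\mathbf 1_\eta$ and $Y=\mathbf 1_\eta[p]$, gives both assertions of [H1, Theorem 4.1] in every degree $p$.

## 3. Proof

In Steps 1 and 2 the index $i$ is fixed and $F=F_0$. The letter $Y$ denotes an arbitrary object of the appropriate weight.

### Step 1. One letter

Let $\mathcal W_m$ be the class of objects $X$, of any weight $(a,b)$ with $b\ge m$, such that

$$\operatorname{Hom}(\Psi X,F_jY)=0\qquad\text{for all }Y\text{ and all }0\le j<m.$$

**Lemma.** *Let $m\ge1$, let $X\in\mathcal W_m$, and let $L$ be either $\Psi$ or $F$. Then:*

- *(i) $\operatorname{Hom}(\Psi X,FY)=0$;*
- *(ii) $\operatorname{Hom}(LX,LY)\cong\operatorname{Hom}(X,Y)$, naturally in $X$ and $Y$;*
- *(iii) $LX\in\mathcal W_{m-1}$.*

*Proof.* Part (i) is the case $j=0$ of the definition. Part (ii) for $L=\Psi$ holds because $\Psi$ is invertible.

Let $X$ have weight $(a,b)$. By (A2) we have $\Psi^2E_{-a-2}\cong E_{-a}\Psi^2[2]$, so the right adjoint in (A1) is $\Psi^{-1}E_{-a}[1]$. For $0\le j<m$, apply $\operatorname{Hom}(\Psi X,-)$ to the rotated triangle (A3):

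$$F_jE_{-a}Y\longrightarrow\delta_{j0}\Psi Y\longrightarrow E_{-a}F_jY[1]\longrightarrow F_jE_{-a}Y[1].$$

The outer terms lie in the image of $F_j$, so they contribute zero. Therefore

$$\operatorname{Hom}(FX,F_jY)\cong\operatorname{Hom}(\Psi X,E_{-a}F_jY[1])\cong\delta_{j0}\operatorname{Hom}(X,Y).\tag{1}$$

The case $j=0$ is (ii) for $L=F$.

For $1\le j<m$ we now have $\operatorname{Hom}(LX,F_j(-))=0$. This holds by (1) if $L=F$, and by definition if $L=\Psi$. Since $F_{j-1}\cong\Psi F_j\Psi^{-1}[1]$, it follows that $\operatorname{Hom}(\Psi LX,F_{j-1}(-))=0$. This is (iii). ∎

Order words in $\Psi$ and $F$ as in a dictionary, with $\Psi<F$. Let $X\in\mathcal W_m$, and let $u,v$ be words of length $m$ containing equally many letters $F$. Then

$$\operatorname{Hom}(uX,vY)\cong
\begin{cases}\operatorname{Hom}(X,Y)&\text{if }u=v,\\0&\text{if }u<v.\end{cases}\tag{2}$$

Indeed, by (iii) the Lemma applies to $u'X$ for every proper suffix $u'$ of $u$. So (ii) cancels the common prefix of $u$ and $v$, one letter at a time. If $u=v$, what remains is $\operatorname{Hom}(X,Y)$. If $u<v$, what remains has the form $\operatorname{Hom}(\Psi u'X,Fv'Y)$, which is zero by (i).

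### Step 2. Diagrams are words

By (A2), $F_s\cong\Psi^{-s}F\Psi^s[-s]$. For $\lambda\in P(c,d)$ and $|\lambda|=\sum_j\lambda_j$, this gives

$$\Psi^cF_\lambda\cong w_\lambda[-|\lambda|],\qquad
w_\lambda=\Psi^{c-\lambda_1}F\,\Psi^{\lambda_1-\lambda_2}F\cdots F\,\Psi^{\lambda_d}.$$

For $d=0$ we read $w_\lambda=\Psi^c$. The word $w_\lambda$ has $c$ letters $\Psi$ and $d$ letters $F$, and its $j$-th $F$ has $c-\lambda_j$ letters $\Psi$ to its left.

Suppose that $\lambda<\mu$, with first difference at index $j$. Then the two words agree before the $j$-th $F$ of $w_\mu$, and in that position $w_\lambda$ has a $\Psi$. Hence $w_\lambda<w_\mu$. For example, $P(2,2)$ gives:

| $\lambda$ | $(0,0)$ | $(1,0)$ | $(1,1)$ | $(2,0)$ | $(2,1)$ | $(2,2)$ |
|---|---|---|---|---|---|---|
| $w_\lambda$ | $\Psi\Psi FF$ | $\Psi F\Psi F$ | $\Psi FF\Psi$ | $F\Psi\Psi F$ | $F\Psi F\Psi$ | $FF\Psi\Psi$ |

Every object $X$ of weight $(0,c+d)$ lies in $\mathcal W_{c+d}$, because the category of weight $(-1,c+d+1)$ is zero. So (2) gives

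$$\operatorname{Hom}(F_\lambda X,F_\mu Y)\cong\operatorname{Hom}\bigl(w_\lambda X,\,w_\mu Y[\,|\lambda|-|\mu|\,]\bigr)\cong
\begin{cases}\operatorname{Hom}(X,Y)&\text{if }\lambda=\mu,\\0&\text{if }\lambda<\mu.\end{cases}\tag{3}$$

### Step 3. All $n$

In $F_{\boldsymbol\lambda}X$, the block $F_{i,\lambda(i)}$ is applied to an object of weight

$$(0,\dots,0,\,d_{i+1},\,k_{i+2},\dots,k_n).$$

The entries in positions $i$ and $i+1$ are $(0,\,k_{i+1}+d_i)$. Thus (3) applies to this block with $c=k_{i+1}$ and $d=d_i$.

Use (3) to cancel equal blocks from the left in $\operatorname{Hom}(F_{\boldsymbol\lambda}X,F_{\boldsymbol\mu}Y)$. If $\boldsymbol\lambda=\boldsymbol\mu$, we reach $\operatorname{Hom}(X,Y)$. If $\boldsymbol\lambda<\boldsymbol\mu$, the first unequal pair of blocks gives zero. All the isomorphisms used are natural. This proves the Theorem. ∎

## 4. Consequences and variants

Nothing in this section is needed for the Theorem. We first recover [H1, Corollaries 1.2 and 1.3].

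**Corollary.** *Each functor $F_{\boldsymbol\lambda}:\mathcal K(\eta)\to\mathcal K(\underline k)$ is fully faithful. Let $\mathcal B_1,\dots,\mathcal B_r$ be their essential images, in increasing order of $\boldsymbol\lambda$, and put $\mathcal A=\bigcap_t\mathcal B_t^\perp$. Then there is a semiorthogonal decomposition*

$$\mathcal K(\underline k)=\langle\mathcal A,\mathcal B_r,\dots,\mathcal B_1\rangle.$$

*Proof.* Both arguments are standard; compare [Jo, Lemma A1.1.1] and [B].

Put $\Phi=F_{\boldsymbol\lambda}$. The Theorem, with the second choice of $\mathcal C$, gives a natural bijection $\theta:\operatorname{Hom}(X,Y)\to\operatorname{Hom}(\Phi X,\Phi Y)$. With $e_X=\theta(\mathrm{id}_X)$, naturality says that

$$\theta(f)=\Phi(f)\,e_X=e_Y\,\Phi(f).$$

Taking $Y=X$ and $f=\theta^{-1}(\mathrm{id}_{\Phi X})$ shows that $e_X$ is invertible. Hence $f\mapsto\Phi(f)=\theta(f)e_X^{-1}$ is bijective.

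Semiorthogonality follows from the Theorem and the definition of $\mathcal A$. For generation, let $\Phi_t$ be the functor with image $\mathcal B_t$. It has a right adjoint $\Phi_t^R$, being a product of equivalences and functors $F_{i,0}$. Given an object $Z_0$, define successively

$$Z_t=\operatorname{Cone}(\Phi_t\Phi_t^RZ_{t-1}\to Z_{t-1}),$$

using the counit. Full faithfulness gives $Z_t\in\mathcal B_t^\perp$. Semiorthogonality and induction give $Z_t\in\mathcal B_s^\perp$ for $s<t$. Thus $Z_r\in\mathcal A$, and $Z_0$ lies in the triangulated subcategory generated by $\mathcal A$ and the $\mathcal B_t$. ∎

**Raising functors.** The substitution

$$(a,b)\mapsto(b,a),\qquad F_s\mapsto E_{-s},\qquad E_r\mapsto F_{-r},\qquad \Psi^-\mapsto\Psi^+$$

turns (A1)–(A3) into instances of Hsu's conditions (4a), (5), (6a) and (6c). So the same proof gives his companion theorem [H1, Theorem 4.6] for the products $E_{-\mu_1}\cdots E_{-\mu_{N-k}}\mathbf 1_{(N,0)}$.

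**The argument without $\Psi$.** Suppose we are given only exact functors $F_s:\mathcal C(a,b)\to\mathcal C(a+1,b-1)$ for $0\le s<b$, with right adjoints, and natural exact triangles of Clifford type

$$F_{t+1}T_{s,t}\longrightarrow\delta_{st}\,\mathrm{id}\longrightarrow F_s^RF_t\qquad(0\le s\le t<b),$$

where the $T_{s,t}$ are any functors. Then the conclusion of (3) still holds.

To see this, define $\mathcal W_m$ instead by $\operatorname{Hom}(X,F_tY)=0$ for $b-m<t\le b$. For $X\in\mathcal W_m$ and $s=b-m$, the triangle gives

$$\operatorname{Hom}(F_sX,F_tY)\cong\delta_{st}\operatorname{Hom}(X,Y)\qquad(s\le t<b).$$

This yields the Lemma, with the letter $\Psi$ read as the identity and the letter $F$ on source weight $(a,b)$ read as $F_{b-m}$. Along a word starting from weight $(0,c+d)$ with $m=c+d$, the number $b-m$ counts the letters $\Psi$ already applied. So $w_\lambda$ reads as $F_\lambda$, and (2) gives the result.
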